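\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand\PP{{\mathbb{P}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\EE{{\mathbb{E}}}

\title{Real Zeuthen numbers for any number of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $N_d(l)\le (2d-2)^l$ be the number of nonsingular plane curves of degree $d$ tangent to $l$ generic lines and containing $d(d+3)/2-l$ generic points. Let $M_d(l)$ be the largest number of them that can be real. Ronga and Bertrand proved that $M_d(l)=N_d(l)$ for $l=1$ and $l=2$. We compare the two numbers for every $l$. They differ by at most a polynomial factor in $d$ if $l=O(d)$, and both are $((2+o(1))d)^l$ if $l=o(d^2)$. For large $d$ and all $l$, including the case with no point condition, $M_d(l)\ge(1.04\,d)^l$. A degeneration into floors turns the problem into a count of words.
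\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Fix $d\ge2$, put $D=d(d+3)/2$, and let $1\le l\le D$. How many real nonsingular curves of degree $d$ can be tangent to $l$ real lines and contain $D-l$ real points? For a generic configuration $C$ of such lines and points, write $N_d^\RR(l,C)$ for the number of real solutions and $N_d(l)$ for the number of complex ones, the Zeuthen number. Tangency to a line is a condition of degree $2d-2$, so B\'ezout's inequality gives
\[
M_d(l):=\max_C N_d^\RR(l,C)\ \le\ N_d(l)\ \le\ (2d-2)^l .
\]
The problem is called maximal when $M_d(l)=N_d(l)$. Maximality was proved by F.~Ronga \cite{Ron00} for one line and by B.~Bertrand \cite{Ber07} for two. Bertrand takes the lines to be coordinate axes, which leaves room for at most three of them. Here we treat the whole range of $l$.

\begin{mainthm}\label{main}
There is an absolute constant $A$ with the following property. For all $d\ge2$ and $1\le l\le D$, some generic configuration $C$ of $l$ real lines and $D-l$ real points satisfies
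\[
N_d^\RR(l,C)\ \ge\ \Bigl(\frac{\lambda}{4d}\Bigr)^{A\lambda^2}N_d(l),
\qquad\text{where }\lambda=\lceil l/d\rceil .
\]
If $\lambda\le d/512$, one can take $A=48$.
\end{mainthm}

For instance, when $l$ is proportional to $d$, the Zeuthen number grows faster than exponentially, and the real count falls short of it by at most a power of $d$. The next statement says that the problem is asymptotically maximal for any subquadratic number of lines, and gives an explicit rate in all cases.

\begin{mainthm}\label{rate}
Let $d$ tend to infinity.
\begin{enumerate}
\item If $1\le l=o(d^2)$, then $M_d(l)^{1/l}\sim N_d(l)^{1/l}\sim 2d$.
\item Uniformly for $1\le l\le D$,
\[
M_d(l)^{1/l}\ \ge\ \Bigl(\frac{2\sqrt e}{\pi}-o(1)\Bigr)d,
\qquad \frac{2\sqrt e}{\pi}=1.049\ldots
\]
\end{enumerate}
In particular $M_d(l)>2^{-l}N_d(l)$ for all $l$ once $d$ is large, and $\log M_d(l)\sim\log N_d(l)$ uniformly in $l$.
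\end{mainthm}

We neither prove nor disprove that the exact equality $M_d(l)=N_d(l)$ holds for all $d$ and $l$, and for $l\le2$ the theorems of Ronga and Bertrand are sharper than ours. Logarithmic equivalence of real and complex counts was established by Itenberg, Kharlamov and Shustin \cite{IKS04} for rational curves through points, and by Rau \cite{Rau19} for certain double Hurwitz numbers. Their bounds hold for every generic real configuration, whereas we choose the configuration.

Our curves are given by Viro polynomials \cite{Vir84} and split into floors, as in the work of Brugall\'e and Mikhalkin \cite{BM07}. Floor decompositions were applied to characteristic numbers of rational curves in \cite{BBM14}. We place the lines in a pencil transverse to the floors, so that a solution is described by a word and its reality by a sign condition. We then give two ways of meeting this condition for many words at once. No correspondence theorem is needed.

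\section{Tangency and words}

\subsection{Regular solutions}

A \emph{flag} is a pair $(p,L)$ formed by a line $L$ and a point $p\in L$. A curve $f=0$ is \emph{tangent} to it if $f|_L$ and its derivative vanish at $p$. A \emph{mixed configuration} consists of $k$ points, $m$ lines $L_1,\dots,L_m$ and $\phi$ flags, with $k+m+2\phi=D$. It need not be generic.

A \emph{solution} is a reduced curve of degree $d$, together with points $p_i\in L_i$, such that the curve contains the $k$ points and is tangent to the $\phi$ flags and to the flags $(p_i,L_i)$. These are $D+m$ equations on $\PP^D\times L_1\times\dots\times L_m$. A solution is \emph{regular} if their Jacobian matrix is invertible there.

\begin{lemma}\label{perturb}
If a real mixed configuration has $r$ real regular solutions, then $M_d(m+2j)\ge r$ for $0\le j\le\phi$.
\end{lemma}

\begin{proof}
By the implicit function theorem, the $r$ solutions persist for all nearby real mixed configurations. Call a complex solution \emph{special} if its curve is singular, or if one of its $m+\phi$ lines is a bitangent or an inflectional tangent. The flags tangent to a given reduced curve form a set of dimension one. Singular curves have codimension one, and a nonsingular curve has finitely many bitangents and flexes. So the pairs (configuration, special solution) form a set of dimension at most
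\[
D+k+m+\phi-1=2k+2m+3\phi-1 .
\]
This is less than the dimension of the space of configurations. After a small real perturbation we may therefore assume that no solution is special.

If $\phi=0$, the curves are now nonsingular and each determines its points $p_i$. Hence there are $r$ distinct curves. This holds on a nonempty open set of real configurations, so $M_d(m)\ge r$.

It remains to show that a flag can be replaced by two points, or by two lines, while keeping $r$ real regular solutions. Take affine coordinates in which the flag is the origin with the line $Y=0$. A curve $f=0$ close to one of our solutions is, near the origin, a graph $Y=\varphi_f(X)$ with $\varphi_f''\ne0$. The flag equations are $\varphi_f(0)=\varphi_f'(0)=0$. They are the value at $\epsilon=0$ of the analytic family
\[
\varphi_f(0)=\frac{\varphi_f(\epsilon)-\varphi_f(0)}{\epsilon}=0,
\]
which for $\epsilon\ne0$ says that the curve contains $(0,0)$ and $(\epsilon,0)$. The implicit function theorem gives the first replacement.

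Let $\psi_f$ be the Legendre transform of $\varphi_f$, so that $Y=aX-b$ is tangent to the graph exactly when $b=\psi_f(a)$. At a solution, the differentials of $\psi_f(0)$ and $\psi_f'(0)$ with respect to $f$ are nonzero multiples of those of $\varphi_f(0)$ and $\varphi_f'(0)$. The same argument applied to $\psi_f$ replaces the flag by the lines $Y=0$ and $Y=\epsilon X$. The two new tangency points are determined nondegenerately by $f$ because $\varphi_f''\neq0$, so the new solutions are regular.
\end{proof}

\subsection{Floors and good words}

Consider the vector space, of dimension $D+1$, of sequences $g=(g_0,\dots,g_d)$ with $g_n\in\RR[x]$ and $\deg g_n\le n$. A \emph{floor condition} is given by $n\in\{1,\dots,d\}$, an abscissa $z\in\RR$, polynomials $\alpha,\beta\in\RR[x]$, and a weight equal to $1$ or $2$. In weight $1$ it is the linear equation saying that $\alpha g_{n-1}+\beta g_n$ vanishes at $z$. In weight $2$ we add the equation saying that the derivative vanishes at $z$ too.

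\begin{definition}
Let $\Sigma$ be a system of floor conditions of total weight $D-m$. A word $w=w_1\cdots w_m$ in the letters $1,\dots,d-1$ is \emph{good} for $\Sigma$ if $\Sigma$ and the equations
\begin{equation}\label{letters}
g_{w_i}(i)=0\qquad(1\le i\le m)
\end{equation}
have a one-dimensional space of solutions, whose generator $g$ has no component equal to the zero polynomial and satisfies
\begin{equation}\label{sign}
g_{w_i-1}(i)\,g_{w_i+1}(i)>0\qquad(1\le i\le m).
\end{equation}
\end{definition}

\begin{prop}\label{words}
If $\Sigma$ has $W$ good words and contains $\phi$ conditions of weight $2$, then $M_d(m+2j)\ge 2^mW$ for $0\le j\le\phi$.
\end{prop}

\begin{proof}
A good word remains good when the polynomials $\alpha,\beta$ are slightly changed. So we may assume that $\alpha(z)\beta(z)\ne0$ in each condition. For $t>0$ put
\[
f(X,Y)=\sum_{n=0}^d t^{n^2}\,Y^ng_n(X/Y).
\]
The map $g\mapsto f$ is a linear isomorphism onto the polynomials of degree at most $d$. Write $x=X/Y$. Substitution gives
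\begin{align}
t^{n(n-1)}v^{1-n}f&=g_{n-1}+vg_n+O(t^2)
&&\text{if }Y=t^{1-2n}v,\label{floor}\\
t^{n^2}v^{-n}f&=g_n+t\,(v^{-1}g_{n-1}+vg_{n+1})+O(t^4)
&&\text{if }Y=t^{-2n}v.\label{level}
\end{align}
Both right-hand sides are polynomial in $t,x,v,v^{-1}$ and linear in $g$.

We define a mixed configuration depending on $t$. Its lines are $L_i=\{X=iY\}$ for $1\le i\le m$. To a floor condition we attach the arc $Y=t^{1-2n}\beta(x)/\alpha(x)$. In weight $1$ we take the point $x=z$ of this arc. In weight $2$ we take the flag tangent to the arc at that point. By \eqref{floor}, the resulting equations on $g$ extend analytically to $t=0$, where they are equivalent to $\Sigma$.

Let $w$ be a good word. Parametrize $p_i\in L_i$ by $Y=t^{-2w_i}v_i$, and let $\Phi_i$ be the expression \eqref{level} for $n=w_i$, $x=i$, $v=v_i$. Tangency to $(p_i,L_i)$ means $\Phi_i=t^{-1}\partial\Phi_i/\partial v_i=0$. These equations also extend to $t=0$, where they become
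\[
g_{w_i}(i)=0,\qquad g_{w_i+1}(i)-v_i^{-2}g_{w_i-1}(i)=0 .
\]
Thus at $t=0$ the class of $g$ is determined by $D$ independent linear equations. By \eqref{sign}, each $v_i$ is then one of two simple real roots of opposite signs. The Jacobian matrix is block triangular and invertible, so these $2^m$ real points continue to nondegenerate ones for small $t>0$.

The curves obtained are reduced. Indeed, choose $x_0$ at which no $g_n$ vanishes. By \eqref{floor}, the restriction of $f$ to the line $X=x_0Y$ has a root of order of magnitude $t^{1-2n}$ for each $n=1,\dots,d$, and so has $d$ distinct roots. Finally, the size and sign of the ordinate of $p_i$ determine $w_i$ and the sign of $v_i$. We thus have $2^mW$ distinct real regular solutions, and Lemma~\ref{perturb} applies.
\end{proof}

\section{Asymptotic maximality}

\subsection{Case of few lines}

Put $h_n=(-1)^{n(n-1)/2}g_n$. Then \eqref{sign} reads $h_{w_i-1}(i)h_{w_i+1}(i)<0$. This follows from \eqref{letters} whenever $n\mapsto h_n(i)$ is strictly monotone around $w_i$. We use the point conditions to force such monotonicity on long intervals.

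Cut $\{0,\dots,d\}$ into intervals $B_0,\dots,B_S$, called \emph{blocks}, with least elements $0=a_0<a_1<\dots<a_S$. A letter $n$ is \emph{inner} if $n-1$ and $n+1$ lie in the same block $B_s$, with $s\ge1$. For a word $w$, let $k_s$ be the number of indices $i$ with $w_i\in B_s$. The integers $r_s$ in the next lemma let adjacent blocks share conditions, so that the $k_s$ may vary with the word.

\begin{lemma}\label{blocks}
Fix nonnegative integers $r_0,\dots,r_S$ and $m_1,\dots,m_S$ with $r_0=r_S=0$ and $m_s\le a_s$. Let $\mathcal W$ be the set of words of length $l$ in the inner letters for which there are integers $b_0,\dots,b_S$ with $0\le b_s\le r_s$ and
\begin{equation}\label{balance}
k_s+b_s+(r_{s-1}-b_{s-1})=m_s\qquad(1\le s\le S).
\end{equation}
Then $M_d(l)\ge2^l|\mathcal W|$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal W$ is nonempty. Summing \eqref{balance} then gives $\sum_{s=1}^S(m_s-r_{s-1})=l$. We build a system $\Sigma$ of conditions of weight $1$.

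If $n$ is not one of the $a_s$, impose the $n+1$ conditions
\[
h_n(0)=(1+\epsilon)h_{n-1}(0),\qquad h_n(-j)=h_{n-1}(-j)\quad(1\le j\le n).
\]
Together they are equivalent to
\begin{equation}\label{monotone}
h_n(x)-h_{n-1}(x)=\epsilon\,h_{n-1}(0)\prod_{j=1}^n\Bigl(1+\frac xj\Bigr).
\end{equation}
If $n=a_s$ with $s\ge1$, impose $a_s-m_s$ conditions $h_n(z)=0$. Impose also $r_{s-1}+1$ conditions $\alpha h_{n-1}(z)+\beta h_n(z)=0$, called \emph{links}, each with its own real constants $\alpha,\beta$. All these abscissae $z$ are distinct negative numbers. The total weight is $\sum_{n=1}^d(n+1)-l=D-l$.

For $w\in\mathcal W$ and $0\le s\le S$, let $\delta_{w,s}$ be the determinant of the $D+1$ linear forms given by $\Sigma$, by \eqref{letters}, and by $h_{a_s}(0)$. It is a polynomial in $\epsilon$ and the constants $\alpha,\beta$. We claim that it does not vanish identically on $\epsilon=0$.

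When $\epsilon=0$, equation \eqref{monotone} says that $h_n=u_s$ for all $n\in B_s$, where $u_s$ is a polynomial of degree at most $a_s$. Specialize the links between $u_{s-1}$ and $u_s$ as follows: $b_{s-1}$ of them become $u_{s-1}(z)=0$, another $r_{s-1}-b_{s-1}$ become $u_s(z)=0$, and the last becomes $u_{s-1}(z)=u_s(z)$. By \eqref{balance}, each $u_s$ then has exactly $a_s$ prescribed roots, which are distinct and nonzero. The remaining links fix finite nonzero ratios between the leading coefficients. So the solutions form a line, on which no $u_s(0)$ vanishes identically. This proves the claim.

Now choose real constants $\alpha,\beta$, and then a small $\epsilon>0$, such that all the $\delta_{w,s}$ are nonzero. For each $w\in\mathcal W$ the solutions form a line, and its generator satisfies $h_n(0)=(1+\epsilon)^{n-a_s}h_{a_s}(0)\ne0$ for $n\in B_s$. By \eqref{monotone}, the sequence $h_n(x)$ is strictly monotone on each block for every $x>0$. Since the letters are inner, \eqref{sign} holds. Every word of $\mathcal W$ is good, and we apply Proposition~\ref{words}.
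\end{proof}

Taking $S=1$ and $a_1=m_1=l$ gives at once
\begin{equation}\label{veryfew}
M_d(l)\ge(2d-2-2l)^l\qquad(1\le l\le d-1).
\end{equation}
With more lines we need more blocks.

\begin{prop}\label{sparse}
If $\lambda=\lceil l/d\rceil\le d/512$, then
\[
M_d(l)\ge(\lambda/4d)^{48\lambda^2}(2d)^l .
\]
\end{prop}

\begin{proof}
Let $B_0=\{0,\dots,128\lambda-1\}$. For each power of two $H\ge16$, cut the integers of $[8\lambda H,16\lambda H)$ into $8\lambda$ intervals of $H$ elements. Their nonempty intersections with $[0,d]$ are the blocks $B_1,\dots,B_S$. If $B_s$ comes from $H$, put $q_s=2\lambda H$. The $q_s$ are nondecreasing and $4q_s\le a_s$.

Write $\Lambda=\log_2(4d/\lambda)$. At most $\Lambda-8$ values of $H$ occur, so $S\le8\lambda(\Lambda-8)$. The number $U$ of inner letters satisfies
\[
U\ge d-128\lambda-2S\ge d-16\lambda\Lambda\ge d/2,
\]
where the last inequality uses $d/\lambda\ge512$.

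Choose a word of length $l$ in the inner letters uniformly at random. Then $k_s$ is binomial, with mean and variance at most $lH/U\le q_s$. By Chebyshev's inequality, the probability that $k_s>2q_s$ for some $s$ is at most
\[
\sum_s\frac1{q_s}\le\sum_H\frac{8\lambda}{2\lambda H}\le\frac12 .
\]
So at least $U^l/2$ words have $k_s\le2q_s$ for all $s$.

Take $r_s=q_s$ for $0<s<S$, and $r_0=r_S=0$. Given one of these words, put $b_0=b_S=0$ and $\tau_s=k_1+\dots+k_s+b_s$, where for $0<s<S$ the integer $b_s\in[0,q_s)$ is chosen so that $q_s$ divides $\tau_s$. The left-hand side of \eqref{balance} equals
\[
m_s:=\tau_s-\tau_{s-1}+r_{s-1},\qquad\text{and}\qquad 0\le m_s<4q_s\le a_s .
\]
For $0<s<S$ these inequalities leave at most four values of $\tau_s$ once $\tau_{s-1}$ is known. Since $\tau_0=0$ and $\tau_S=l$, at most $4^{S-1}$ sequences $(m_s)$ occur. Lemma~\ref{blocks}, applied to the most frequent one, gives $M_d(l)\ge4^{-S}(2U)^l$.

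Finally, $4^{-S}\ge2^{-16\lambda\Lambda}$. Since $1-y\ge4^{-y}$ on $[0,\frac12]$, we also have $(U/d)^l\ge2^{-32\lambda^2\Lambda}$. The product of these bounds is at least $2^{-48\lambda^2\Lambda}$.
\end{proof}

\subsection{Case of many lines}

There may now be no point conditions with which to force \eqref{sign}. Instead we count the words that satisfy it for reasons of parity. In this subsection we fix $\eta>0$ and assume $\eta d^2\le l\le D$. All estimates are for $d\to\infty$ and are uniform in $l$.

A word in the letters $1,\dots,d-2$ is \emph{closed} if each letter occurs an even number of times and, for every $i$, the number of $j<i$ with $|w_j-w_i|=1$ is even. Its \emph{content} is $K=(K_n)$, where $K_n$ is the number of occurrences of $n$. Put
\[
F(\xi)=\sum_{w\text{ closed}}\frac{\xi_{w_1}\cdots\xi_{w_{|w|}}}{|w|!}=\sum_Kc_K\,\xi^K .
\]
There are $|K|!\,c_K$ closed words of content $K$, where $|K|=\sum K_n$. In particular $c_K\le1$.

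We compute $F$ by the determinant method for non-colliding particles of Karlin and McGregor \cite{KM59}. In physics the same computation gives the return amplitude of the N\'eel state in the XX chain; see for example \cite{NRV19}.

\begin{lemma}\label{fermion}
Let $Q(\xi)=\sum_I\prod_{n\in I}\xi_n^2$, summed over the sets $I$ of letters that contain no two consecutive ones. For $\xi_n\ge0$,
\[
F(\xi)=\prod_{r=1,3,5,\dots}Q\Bigl(\frac{2\xi}{\pi r}\Bigr)
\qquad\text{and}\qquad
F(\xi)\ge2^{-d}\exp\Bigl(\frac2\pi\sum_n\xi_n\Bigr).
\]
\end{lemma}

\begin{proof}
Among the sites $1,\dots,d-1$, declare the even ones occupied and the odd ones empty. Let the letter $n$ reverse the states of both sites $n$ and $n+1$. Initially exactly one of these two sites is occupied. This property is switched by the letters $n\pm1$ and by no others. Hence a word is closed exactly when each of its letters moves a particle to an adjacent empty site and the final state is the initial one.

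Let $J$ be the symmetric matrix of size $d-1$ whose only nonzero entries are $J_{n,n+1}=J_{n+1,n}=\xi_n$. Acting as a derivation on the exterior algebra of $\RR^{d-1}$, it performs these moves on the standard basis, with coefficients $\xi_n$. No signs arise, because the particles keep their order. Therefore $F$ is the principal minor of $\exp J$ on the even sites. The matrix $J$ exchanges even and odd sites. If $\sigma_k$ are the singular values of its block from even to odd sites, it follows that
\[
F=\prod_k\cosh\sigma_k ,
\]
and that the eigenvalues of $J$ are the $\pm\sigma_k$ and possibly $0$.

Expanding the tridiagonal determinant gives
\[
\prod_k(1+y^2\sigma_k^2)=\det(1+\sqrt{-1}\,yJ)=Q(y\xi).
\]
The first formula now follows from $\cosh\sigma=\prod_{r\text{ odd}}\bigl(1+(2\sigma/\pi r)^2\bigr)$.

For the second, put $\Pi_{jk}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\cos((j-k)\theta)\,d\theta$. By Parseval's identity the symmetric matrix $\Pi$ has its eigenvalues in $[0,1]$. So the sum $\sum\sigma_k$ of the positive eigenvalues of $J$ is at least $\operatorname{tr}(J\Pi)=\frac2\pi\sum\xi_n$. We conclude by $\cosh\sigma\ge e^\sigma/2$.
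\end{proof}

The polynomial $g_n$ has at most $n$ roots, so we must control the content. Put $\rho=(1-d^{-1/10})\,l/D$. Let $\kappa_n=\rho n$ for $d^{4/5}\le n\le d-2$, and $\kappa_n=0$ for the other letters.

\begin{lemma}\label{content}
For large $d$ there is a content $K$, with $|K_n-\kappa_n|\le d^{2/3}$ for all $n$ and $K_n=0$ whenever $\kappa_n=0$, which is shared by at least $(\sqrt e\,d/\pi)^l\,e^{-o(d^2)}$ closed words.
\end{lemma}

\begin{proof}
Set $\xi_n=0$ when $\kappa_n=0$, and discard these letters. By Lemma~\ref{fermion}, the function $F(\xi)\xi^{-\kappa}$ attains a minimum on the open positive orthant. Fix a minimum point $\xi$, and choose a random content $K$ with probability $c_K\xi^K/F(\xi)$. The vanishing of the derivatives at $\xi$ says that $\EE K=\kappa$.

By the product formula, each $K_n/2$ is a sum of independent Bernoulli variables, and its mean is at most $d$. By Chernoff's bound, the inequalities $|K_n-\kappa_n|\le d^{2/3}$ all hold with probability at least $1-2d\exp(-d^{1/3}/12)$.

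A random nonnegative integer of mean $\kappa_n$ has entropy at most $1+\log(1+\kappa_n)$. So the entropy $\operatorname{Ent}K$ is $O(d\log d)$. The lower bound of Lemma~\ref{fermion}, minimized in each variable, gives
\[
\EE\log c_K=\log\bigl(F(\xi)\xi^{-\kappa}\bigr)-\operatorname{Ent}K
\ \ge\ \sum_n\kappa_n\log\frac{2e}{\pi\kappa_n}-O(d\log d).
\]
The right-hand side is $O(d^2\log d)$, and $\log c_K\le0$ always. Hence the same lower bound holds, up to $o(1)$, after conditioning on the inequalities above. It therefore holds for some fixed $K$ satisfying them.

Both $|K|$ and $\sum\kappa_n$ are $l+O(d^{19/10})$. Moreover $\rho d\sim2l/d$ and $\sum\kappa_n\log(d/n)=l/2+o(d^2)$. By Stirling's formula,
\begin{align*}
\log(|K|!\,c_K)&\ge l\log\frac le+l\log\frac{ed}{\pi l}+\frac l2-o(d^2)\\
&=l\log\frac{\sqrt e\,d}{\pi}-o(d^2).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{dense}
For $\eta d^2\le l\le D$ we have $M_d(l)\ge(2\sqrt e\,d/\pi)^l\,e^{-o(d^2)}$.
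\end{prop}

\begin{proof}
Let $W$ be the number of closed words with the content $K$ of Lemma~\ref{content}. To each of them append the even letters $2,4,\dots$ not exceeding $d-1$, followed by the letter $d-1$ if $d$ is even. The new words have a common length $m$, and all end with $d-1$. For large $d$, the choice of $\rho$ gives $K_n\le n-2$ for $n\ge2$, and $l-o(d^2)\le m\le l$.

We build a system $\Sigma$ of conditions of weight $2$, at distinct negative abscissae. For each $n=1,\dots,d$ impose one link
\[
g_n(z)=0,\qquad g_n'(z)=\pm g_{n-1}(z),
\]
except that the roles of $g_n$ and $g_{n-1}$ are exchanged when $n=d$ is even. The links and \eqref{letters} prescribe simple roots of each $g_n$. For $1\le n\le d-2$ their number is $K_n+1$ if $n$ is odd and $K_n+2$ if $n$ is even. For $g_{d-1}$ and $g_d$ the numbers are $2$ and $1$ if $d$ is odd, and $3$ and $0$ if $d$ is even. In each case the number is at most $n$ and has the parity of $n$. Add conditions $g_n(z)=g_n'(z)=0$ until $n$ roots of $g_n$ are prescribed, counted with multiplicity. There are then $d+\sum_{n=1}^dn=D$ equations in all, so $\Sigma$ consists of $\phi=(D-m)/2$ conditions.

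For each of our words, the solutions have the form
\[
g_n(x)=\gamma_nR_n(x)\prod_{i:\,w_i=n}(i-x),
\]
where $R_n$ is monic, has only negative roots, and does not depend on $w$. The links fix the ratios $\gamma_n/\gamma_{n-1}$, which are finite and nonzero. Their signs do not depend on $w$, since the factors $i-z$ are positive. We choose the signs in the links so that all $\gamma_n$ are positive, except that $\gamma_d<0$ when $d$ is even.

For $n\ne w_i$, the sign of $g_n(i)/\gamma_n$ is $-1$ raised to the number of occurrences of $n$ before position $i$. So \eqref{sign} holds on the closed part of the word, by definition. It holds at the appended even letters, because every odd letter has then occurred an even number of times. When $d$ is even it also holds at the last letter, because $d-2$ has occurred an odd number of times and $\gamma_d<0$. Thus all $W$ words are good.

If $l-m$ is even, Proposition~\ref{words} gives $M_d(l)\ge2^mW$. If $l-m$ is odd, delete the last letter and add its equation $g_{d-1}(m)=0$ to $\Sigma$, as a condition of weight $1$. The shortened words are good, and $l-(m-1)$ is even and at most $2\phi$. Hence $M_d(l)\ge2^{m-1}W$. In both cases Lemma~\ref{content} gives the result.
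\end{proof}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem~\ref{rate}]
For (1), only the lower bound on $M_d(l)$ is needed. If $l\le\sqrt d$ it follows from \eqref{veryfew}. For $l>\sqrt d$ it follows from Proposition~\ref{sparse}, provided that $l^{-1}\lambda^2\log(4d/\lambda)$ tends to $0$. This quantity is at most $d^{-1/2}\log4d$ if $l\le d$. It is at most $2(\lambda/d)\log(4d/\lambda)$ if $l>d$, and $\lambda/d\to0$.

By (1), there is $\eta>0$ such that $M_d(l)^{1/l}\ge3d/2$ for large $d$ and $l\le\eta d^2$. Proposition~\ref{dense} covers the other values of $l$. This proves (2), and the final assertions follow from $N_d(l)\le(2d-2)^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\lambda\le d/512$, use Proposition~\ref{sparse}. Otherwise $l\le512\lambda^2$. We always have $\lambda/4d\le1/2$, so for large $d$ Theorem~\ref{rate} gives the inequality with $A=512$.

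Finitely many pairs $(d,l)$ remain. For these we can enlarge $A$, provided that $M_d(l)\ge1$. Take a nonsingular real curve of degree $d$ with nonempty real part. Its real points are Zariski dense in it, so it contains $D$ real points, none of them a flex, which impose independent conditions on curves of degree $d$. Replace $l$ of these points by the tangent lines at them. The Jacobian matrix of the resulting problem is block triangular and invertible at our curve, so Lemma~\ref{perturb} gives $M_d(l)\ge1$.
\end{proof}

\end{document}
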